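\documentclass[10pt]{amsart}
\usepackage{palatino, amssymb, amsmath, amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\LL}{\mathfrak L}
\newcommand{\PP}{\mathfrak P}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Uda}{\dot{\mathbb U}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sdet}{sdet}

\numberwithin{equation}{section}

\begin{document}

\title{Quiver varieties and quantum Frobenius.}
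\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every quiver and every root of unity, the quantum Frobenius map is constructed geometrically, as a homomorphism between $K$-theoretic convolution algebras of quiver varieties. We deduce a Steinberg tensor product theorem for all quivers without loops, in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

At a root of unity, Lusztig's quantum Frobenius \cite[Chapter 35]{L93} maps a quantum group onto an enveloping algebra. It sends a divided power $E^{(n)}$ to $e^{(n/\ell)}$ if $\ell$ divides $n$, and to zero otherwise. McGerty \cite{McG} proved that this map descends to generalized $q$-Schur algebras and to their affine analogs. The latter map to the convolution algebras which Nakajima \cite{N01} attached to quiver varieties, and McGerty asked for a construction of the Frobenius map in terms of these varieties (see the last remark of \cite{McG}, and \cite[Remark 3.6]{McG2}). We give such a construction. For every quiver, and every root of unity $\zeta$ of order $\ell\geq 2$, we define a homomorphism from the convolution algebra with framing $\ell w$ and parameter $\zeta$ to the one with framing $w$ and parameter $1$. On Hecke correspondences it is given exactly by Lusztig's formula (Theorem \ref{frobenius} below). No presentation of either algebra is needed. From a more general form of the map we obtain a Steinberg tensor product theorem for all quivers without loops, at all roots of unity, for all values of the edge parameters, and in all characteristics (Theorem \ref{steinberg}). The resulting character formula extends to quivers with loops, under a condition on the loop parameters (Corollary \ref{loops}). For Dynkin quivers our map is compatible with those of Lusztig and McGerty (Theorem \ref{comparison}).

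The construction has two steps. A component $f$ of the moment map of the framing group is invariant under a cyclic permutation of $\ell$ copies of the framing, provided that the symplectic form is rescaled by $\zeta$ at the same time. Its critical locus is the $\ell$-th power of the smaller quiver variety. We show that restricting a correspondence to the product of the descending and the ascending manifold of $\mathrm{Re}\,f$ is an algebra homomorphism (Theorem \ref{restriction}). The second step inverts Atiyah's power operation.

The closest earlier work is that of Yang and Zhao \cite{YZ}. They define Frobenius maps on shuffle algebras, that is, on one half of the quantum group, by explicit formulas. They expect these to come from a cyclic group acting on the framing, and they leave open the geometry, the coproduct and the simple modules. For Dynkin quivers, tensor product theorems were proved algebraically in \cite{CP} and \cite{FrM} over $\C$, and in \cite{JM} for hyper loop algebras. Our first step is a topological counterpart of the passage to critical $K$-theory in \cite{VV}, followed by Kn\"orrer periodicity \cite{Te}. It is also related to the Lagrangian residues of \cite{MO} and to the square root Euler classes of \cite{OT}. The second step plays the role of the inverse Frobenius twist in the Brauer homomorphism of \cite{TV}. We do not obtain a geometric construction of McGerty's splitting, and outside Dynkin type we use a subvariety of Nakajima's fiber product which contains the Hecke correspondences (Remark \ref{whyZ}).

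\section{Quiver varieties and convolution algebras}

\subsection{$K$-theory}
\label{ktheory}
Let $\Gamma$ be a complex reductive group with maximal compact subgroup $\Gamma_c$. If $Z$ is a closed invariant subvariety of a smooth quasi-projective $\Gamma$-variety $Y$, we write $K^\Gamma(Z)$ for the topological $K$-group $K^0_{\Gamma_c}(Y,Y\setminus Z)$. It is finitely generated over the representation ring $R(\Gamma)$. It receives a map from the Grothendieck group $K^\Gamma_{\alg}(Z)$ of equivariant coherent sheaves, compatible with pull-back, tensor product and proper push-forward. In topological constructions ``invariant'' will refer to $\Gamma_c$.

The Thom class $\tau_E$ of a complex vector bundle $E$ is the Koszul complex of its zero section. We set
\[
\lambda_z(E)=\sum_m(-z)^m\Lambda^mE,\qquad \sdet E=(-1)^{\mathrm{rk}\,E}\det E,
\]
and extend $\sdet$ multiplicatively to differences of bundles.

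Let $X$ be a disjoint union of smooth quasi-projective $\Gamma$-varieties $X_v$. Let $Z\subset X\times X$ be a closed invariant equivalence relation such that each $Z\cap(X_v\times X_{v'})$ is proper over both factors. We call this a \emph{proper equivalence relation}. The direct sum $K^\Gamma(Z)$ of the $K$-groups of these pieces is an algebra under convolution, $\alpha\beta=p_{13*}(p_{12}^*\alpha\cdot p_{23}^*\beta)$, and so is $K_{\alg}^\Gamma(Z)$ (see \cite{CG}).

\subsection{Quiver varieties}
Fix a finite quiver with vertex set $I$ and arrow set $\Omega$. Loops and multiple edges are allowed. Let $\bar\Omega$ be the set of reversed arrows. For $I$-graded spaces $V,W$ of dimensions $v,w$ put $M=M_\Omega\oplus M_{\bar\Omega}$, where
\begin{align*}
M_\Omega&=\bigoplus_{h\in\Omega}\Hom(V_{\mathrm{out}(h)},V_{\mathrm{in}(h)})\oplus\bigoplus_{k\in I}\Hom(W_k,V_k),\\
M_{\bar\Omega}&=\bigoplus_{h\in\bar\Omega}\Hom(V_{\mathrm{out}(h)},V_{\mathrm{in}(h)})\oplus\bigoplus_{k\in I}\Hom(V_k,W_k).
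\end{align*}
We write its points as $x=(B,i,j)$. The trace pairing gives a symplectic form $\omega$ on $M$, and the group $G_v=\prod GL(V_k)$ acts with a quadratic moment map $\mu$. A point is \emph{stable} if $\ker j$ contains no nonzero $B$-invariant graded subspace. The quiver variety $\M(v,w)$ is the quotient of the stable part of $\mu^{-1}(0)$ by the free action of $G_v$. It is smooth and symplectic, and projective over the affine quotient $\M_0(v,w)$ \cite{N98}. Put $\M(w)=\bigsqcup_v\M(v,w)$.

We use the letters $V_k$, $W_k$, $M$ and $\g=\mathrm{Lie}\,G_v$ also for the associated bundles on $\M(v,w)$. The infinitesimal action makes $\g$ an isotropic subbundle of $M$, and the tangent bundle is $\g^\perp/\g$.

Fix a subtorus $T\subset(\C^*)^\Omega$, acting by $t_h$ on $B_h$ and by $t_h^{-1}$ on $B_{\bar h}$. Let $\C^*$ act by scaling $M_{\bar\Omega}$, and let $\hbar$ be its tautological character. Thus $\G_w=G_w\times T\times\C^*$ acts on $\M(w)$, multiplying $\omega$ by $\hbar$.

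A \emph{subrepresentation} of $x\in\M(w)$ is a $B$-invariant graded subspace $V'\subset V$ containing the image of $i$. It is again a point of $\M(w)$. Say that $V/V'$ is nilpotent if all long paths act on it by zero. There is a smallest subrepresentation $x^{\min}$ with nilpotent quotient.

\begin{definition}
Let $Z(w)\subset\M(w)\times\M(w)$ be the set of pairs with $x_1^{\min}=x_2^{\min}$.
\end{definition}

\begin{lemma}
The set $Z(w)$ is a proper equivalence relation. For a Dynkin quiver it is the fiber product used in \cite{N01}.
\end{lemma}
\begin{proof}
Two points are equivalent exactly when they have a common subrepresentation with nilpotent quotients. Hence $Z(w)$ is the image of a closed subset of a product of Grassmann bundles, and is closed. Equivalent points have the same image in $\M_0(v,w)$ for large $v$, which gives properness. For a Dynkin quiver every module over the preprojective algebra is nilpotent, so $x^{\min}$ is generated by the image of $i$. By stability it is then determined by the invariants $jB_{h_m}\cdots B_{h_1}i$.
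\end{proof}

The quantum and classical convolution algebras are
\[
\K(w)=K^{\G_w}(Z(w)),\qquad \K^*(w)=K^{G_w\times T}(Z(w)).
\]
We write $1_v$ for the idempotent given by the diagonal of $\M(v,w)$. The variety $\M(0,w)$ is a point, so $1_0\K(w)1_0=R(\G_w)$. Its equivalence class $\LL(w)=\bigsqcup_v\LL(v,w)$ consists of the points with $i=0$ and $B$ nilpotent, and $\K(w)1_0=K^{\G_w}(\LL(w))$.

\subsection{Hecke correspondences}
\label{hecke}
Let $k$ be a vertex which carries no loop, let $\alpha_k\in\mathbb N^I$ be the corresponding basis vector, and let $n\geq0$. The Hecke correspondence $\PP\subset\M(v-n\alpha_k,w)\times\M(v,w)$ consists of the pairs $(x',x)$ such that $x'$ is a subrepresentation of $x$. It lies in $Z(w)$ and carries the rank $n$ bundle $\Q=V_k/V_k'$. For $n=0$ it is the diagonal, and then no condition on the vertex is needed.

We shall need the tangent bundle of $\PP$ (compare \cite[\S5]{N01}). Fix $V'\subset V$, and let $M'$ and $\g'$ be attached to $V'$. Let $\Lambda\subset M'\oplus M$ be the space of pairs $(x',x)$ in which $x$ preserves $V'\oplus W$ and restricts to $x'$. Since $k$ has no loop, $\Lambda$ is Lagrangian for the difference of the symplectic forms. Let $\mathfrak p\subset\g$ be the stabilizer of $V'$, embedded in $\g'\oplus\g$ in the same way.

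\begin{lemma}
\label{tangent}
The variety $\PP$ is smooth and closed. On it we have $\Lambda\cap(\g'\oplus\g)=\mathfrak p$, and the preimage in $M'\oplus M$ of its tangent bundle is the Lagrangian subbundle
\[
\tilde\Lambda=(\g'\oplus\g)+\big(\Lambda\cap(\g'\oplus\g)^\perp\big).
\]
\end{lemma}
\begin{proof}
Suppose that $(\xi',\xi)$, acting at a stable point of $\Lambda$, gives a vector in $\Lambda$. Then $\xi|_{V'}-\xi'\colon V'\to V$ commutes with $B$ and is killed by $j$, so it vanishes by stability. This proves the first formula.

The moment map of $G_{v'}\times G_v$ sends $\Lambda$ into the annihilator of $\mathfrak p$, and by the first formula it is a submersion to this annihilator at stable points. Its zero set is therefore smooth, with tangent space $\Lambda\cap(\g'\oplus\g)^\perp$. The quotient of the zero set by the stabilizer of $V'$ is immersed in the product of the quiver varieties. The immersion is injective, since by stability an embedding of $x'$ in $x$ is unique. It is proper, since the quotient is closed in a Grassmann bundle over $\M(v,w)$.
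\end{proof}

The kernel of $\Lambda\to M'$ is a sum $\mathcal N_\Omega\oplus\mathcal N_{\bar\Omega}$ of subbundles of $M_\Omega$ and $M_{\bar\Omega}$. It consists of the maps from $\Q$ to $W_k$ and to the neighbors of $V_k$. Put
\[
\mathcal H^+=\mathcal N_\Omega-\Hom(\Q,V_k),\qquad \mathcal H^-=\mathcal N_{\bar\Omega}+\Hom(V'_k,\Q).
\]
Let $R_n=\Z[a_1,\dots,a_{n-1},a_n^{\pm1}]$ be the ring of functions of a polynomial $1+a_1z+\dots+a_nz^n$, with $R_0=\Z$.

\begin{definition}
For $p\in R_n$, let $x_k^\pm(p)$ be the class $p(\lambda_z\Q)\,\sdet(\mathcal H^\pm)^{-1}$, placed on $\PP$ for the sign $+$ and on its transpose for the sign $-$, and summed formally over $v$. Put $x_{k,r}^{\pm(n)}=x_k^\pm(a_n^r)$.
\end{definition}

For $n=0$ the class $x_k^\pm(1)$ acts as the identity. Up to signs, powers of the quantum parameter and determinants of tautological bundles, the $x_{k,r}^{\pm(n)}$ are Nakajima's divided powers of the loop generators \cite[\S12]{N01}. We use the same symbols for their images in $\K^*(w)$.

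\section{Restriction to a critical locus}
\label{morse}

\subsection{Quadratic bundles}
Let $E$ be an equivariant complex vector bundle with an invariant nondegenerate quadratic form $Q$. Choose an invariant decomposition $E=E^+\oplus E^-$ into real subbundles, orthogonal for $\mathrm{Re}\,Q$, on which this form is positive and negative definite. The space of choices is contractible. If $L\subset E$ is an isotropic subbundle of half the rank, the projections $E^\pm\to E/L$ are isomorphisms. Let $\tau^\pm(L)$ be the Thom class of $E^\pm$ pulled back from $\tau_{E/L}$.

\begin{lemma}
\label{thom}
Let $L,L'$ be isotropic subbundles of half the rank.
\begin{enumerate}
\item If $L\cap L'$ is a subbundle, then $\tau^\pm(L)=\sdet(L/L\cap L')\,\tau^\pm(L')$.
\item If $E=L\oplus L'$, then $\tau^+(L)\,\tau^-(L')=\tau_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The classes are multiplicative in orthogonal sums. After splitting off $L\cap L'$ together with a dual isotropic subbundle, we may assume that $E=L\oplus L'$ in (1) as well. A Hermitian metric identifies $L'$ with $\bar L$, and we may take $E^\pm=\{(a,\pm\bar a)\}$. Then (1) is the standard identity $\tau_{\bar L}=\sdet(L)\,\tau_L$. The two sides of (2) differ by the real automorphism $(a,b)\mapsto(a+\bar b,b-\bar a)$ of $E$. The automorphisms $(a,b)\mapsto(a+s\bar b,b-s\bar a)$, $0\le s\le1$, join it to the identity.
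\end{proof}

\subsection{The restriction homomorphism}
Let $\Gamma$, $X$ and $Z$ be as in \ref{ktheory}. Let $f$ be an invariant regular function on $X$ which is constant on equivalence classes. Assume that its critical locus $F$ is smooth, that $f$ vanishes on $F$, and that its Hessian is nondegenerate on the normal bundle $N$ of $F$. Put $Z_F=Z\cap(F\times F)$. An \emph{orientation} is a pair of Thom classes $\tau^\pm$ in $K^0$ for the bundles $N^\pm$, with $\tau^+\tau^-=\tau_N$. Suppose that one is given.

In an invariant tubular neighborhood of $F$, the function $\phi=\mathrm{Re}\,f$ has the form
\begin{equation}
\label{taylor}
\phi(n^+,n^-)=|n^+|^2-|n^-|^2+O(|n|^3).
\end{equation}
Let $S\subset N^-$ and $U\subset N^+$ be invariant open disc bundles, of variable radius, so small that $\phi<0$ on $S\setminus F$ and $\phi>0$ on $U\setminus F$. Since $\phi$ is constant on equivalence classes, we have $Z\cap(S\times U)=Z_F$. Hence, by the Thom isomorphism, for $\alpha\in K^\Gamma(Z)$ there is a unique $\rho(\alpha)\in K^\Gamma(Z_F)$ with
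\[
\alpha|_{S\times U}=\rho(\alpha)\cdot(\tau^-\boxtimes\tau^+).
\]

\begin{theorem}
\label{restriction}
The map $\rho\colon K^\Gamma(Z)\to K^\Gamma(Z_F)$ is a homomorphism of $R(\Gamma)$-algebras.
\end{theorem}
\begin{proof}
Fix $\alpha,\beta\in K^\Gamma(Z)$. Let $X^\circ\subset X$ be open and invariant. Call an equivariant map $m=(m',m'')\colon X^\circ\to X\times X$ \emph{admissible} if $\phi(m'x)\geq\phi(m''x)$ for all $x$, with equality only when $m'x=m''x=x$. For such a map, pull back $\alpha\boxtimes\beta$ along
\[
S\times X^\circ\times U\to X^4,\qquad(s,x,u)\mapsto(s,m'x,m''x,u).
\]
On the preimage of $Z\times Z$ we have
\[
0\geq\phi(s)=\phi(m'x)\geq\phi(m''x)=\phi(u)\geq0.
\]
So on this preimage $s,u\in F$, $m'x=m''x=x$, and $s,x,u$ are equivalent.

Suppose that $X^\circ=X$, or that $X^\circ\supset F$ and the inequality is strict away from $F$. Then the preimage is proper over $Z_F$. Pushing forward along $X^\circ$ gives a class $J(m)$ on $S\times U$ supported on $Z_F$. It is unchanged by homotopies through maps of either kind. For maps of the second kind it depends only on the germ of $m$ along $F$, by excision. For the diagonal map $\delta$, base change gives $J(\delta)=(\alpha\beta)|_{S\times U}$.

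Choose an invariant vector field on $X$ which equals $(-n^+,n^-)$ near $F$, and along which $\phi$ has negative derivative away from $F$. It exists by \eqref{taylor} and a partition of unity. We may take it to be bounded for a complete invariant metric, so that its flow $\theta_t$ exists for all time. The maps $x\mapsto(x,\theta_tx)$, $0\leq t\leq1$, are admissible, and for $t=1$ the inequality is strict away from $F$. Near $F$ this last map is the member $(a,b)=(e^{-1},e)$ of the family
\[
m_{a,b}(n^+,n^-)=\big((n^+,ab\,n^-),(a\,n^+,b\,n^-)\big),\qquad 0\leq a\leq e^{-1},\quad1\leq b\leq e.
\]
For this family the difference of the two values of $\phi$ is
\[
(1-a^2)(|n^+|^2+b^2|n^-|^2)+O(|n|^3).
\]
So on a small neighborhood of $F$ all its members are admissible of the second kind. Thus $J(\delta)=J(m_{0,1})$.

The map $m_{0,1}$ sends $n$ to $(n^+,n^-)\in U\times_FS$. The corresponding pull-back of $\alpha\boxtimes\beta$ is therefore
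\[
p_{12}^*\rho(\alpha)\cdot p_{23}^*\rho(\beta)\cdot(\tau^-\boxtimes\tau^+\tau^-\boxtimes\tau^+).
\]
The middle factor $\tau^+\tau^-=\tau_N$ is the class of the structure sheaf of $F$. Hence $J(m_{0,1})=\rho(\alpha)\rho(\beta)\cdot(\tau^-\boxtimes\tau^+)$, and so $\rho(\alpha\beta)=\rho(\alpha)\rho(\beta)$.
\end{proof}

\section{Cyclic powers}
\label{powers}

Fix $\ell\geq2$, and let $C$ be a cyclic group of order $\ell$ with generator $\sigma$. Let $\mathbf e\in\C\otimes R(C)$ be the characteristic function of $\sigma$. This idempotent kills every class induced from a subgroup whose image in $C$ is proper.

Put $H=G_w\times T$, and let $Z$ be a closed invariant subvariety of a smooth $H$-variety $Y$. The wreath product $H\wr C$ acts on $Y^\ell$, with $\sigma(y_0,\dots,y_{\ell-1})=(y_1,\dots,y_{\ell-1},y_0)$. It contains $\Gamma_w=(G_w\wr C)\times T$, where $T$ is embedded diagonally. Taking the $\ell$-th external tensor power of a complex of bundles \cite{At}, and multiplying by $\mathbf e$, gives a map
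\[
P\colon K^H(Z)\to\mathbf e\,\C\otimes K^{\Gamma_w}(Z^\ell).
\]
It commutes with pull-backs and products, and takes Thom classes of complex bundles to Thom classes. Hence it also commutes with push-forward and with convolution.

For an $R(T)$-module $E$ write $E^{(\ell)}=\C[T]\otimes_{R(T)}E$, where a character $\chi\in R(T)$ acts on $\C[T]$ by $\chi^\ell$.

\begin{prop}
\label{tate}
The map $P$ is additive, and it extends to a $\C[T]$-linear isomorphism
\[
P\colon K^H(Z)^{(\ell)}\to\mathbf e\,\C\otimes K^{\Gamma_w}(Z^\ell).
\]
For an $H$-bundle $E$ on $Y$ we have, coefficient by coefficient,
\begin{equation}
\label{wedge}
\mathbf e\,\lambda_z(E\boxplus\dots\boxplus E)=P(\lambda_{z^\ell}E).
\end{equation}
\end{prop}
\begin{proof}
We use the localization and completion theorems of Atiyah and Segal, in the following form (see \cite{FHT}). Let $g\in\Gamma$ be semisimple, with centralizer $\Gamma^g$. Restrict a class to $Y^g$, decompose it into eigenclasses $x_a$ for $g$, and put $\mathrm{ch}_g(x)=\sum_a a\,\mathrm{ch}(x_a)$. Then $\mathrm{ch}_g$ identifies the completion of $\C\otimes K^\Gamma(Z)$ at $g$ with $\prod_mH^{2m}_{\Gamma^g}(Y^g,Y^g\setminus Z;\C)$.

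The ring $\mathbf e\,\C\otimes R(\Gamma_w)$ consists of the class functions on the component of $\sigma$. The map $((u_0,\dots,u_{\ell-1})\sigma,t)\mapsto(u_0\cdots u_{\ell-1},t)$ identifies it with $R(H)^{(\ell)}$. This identification is the map $P$ for a point. The maximal ideals are represented by the elements $g=((1,\dots,1,u)\sigma,t)$ with $u$ semisimple.

Put $\eta=(u,t^\ell)\in H$. The centralizer of $g$ in $\Gamma_w$ is generated by $g$ and the diagonal copy of $H^\eta$. Conjugation by $(1,t,\dots,t^{\ell-1})\in H\wr C$ fixes $H^\eta$ and takes $g$ to $g_0=(1,\dots,1,\eta)\sigma$. The fixed locus of $g_0$ is the diagonal copy of $Y^\eta$. So $\mathrm{ch}_g$ on $Y^\ell$ and $\mathrm{ch}_\eta$ on $Y$ have the same target.

Let a complex $E$ represent $x\in K^H(Z)$, and let $E_a$ be the eigencomplexes of $\eta$ on $Y^\eta$. The element $g_0$ permutes the summands $E_{a_0}\otimes\dots\otimes E_{a_{\ell-1}}$ of $E^{\otimes\ell}$, and those which it moves contribute zero to $\mathrm{ch}_{g_0}$. On $E_a^{\otimes\ell}$ it acts as $a\sigma$. The trace of an $\ell$-cycle on the $\ell$-th tensor power is the Adams operation $\psi^\ell$ \cite{At}. Therefore
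\[
\mathrm{ch}_g(Px)=\psi^\ell\,\mathrm{ch}_\eta(x),
\]
where $\psi^\ell$ acts on $H^{2m}$ by $\ell^m$. A finitely generated module embeds in the product of its completions, so $P$ is additive. As $t\mapsto t^\ell$ is \'etale, the same formula shows that the linear extension of $P$ is bijective on every completion. Hence it is bijective.

Finally, $\sigma$ permutes the summands $\Lambda^{m_0}E\boxtimes\dots\boxtimes\Lambda^{m_{\ell-1}}E$ of the exterior algebra. Only those with all $m_a$ equal, say to $m$, survive multiplication by $\mathbf e$. On such a summand $\sigma$ acts as $(-1)^{m(\ell-1)}$ times the permutation of the factors. This gives \eqref{wedge}.
\end{proof}

\section{The quantum Frobenius}

\subsection{A component of the moment map}
Let $\zeta\in\C^*$ have order $\ell$. Fix $w',w\in\mathbb N^I$, and take $X=\M(w'+\ell w)$, with framing
\[
W'\oplus W^0\oplus\dots\oplus W^{\ell-1},
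\]
where each $W^a$ is a copy of $W$. Let $y$ be the endomorphism which is $0$ on $W'$ and $\zeta^a$ on $W^a$. Put
\[
f(B,i,j)=\mathrm{tr}(yji).
\]
This function takes the same value on $x$ and on $x^{\min}$. It is invariant under
\[
\Gamma=G_{w'}\times(G_w\wr C)\times T\subset\G_{w'+\ell w}.
\]
Here $\sigma$ is embedded as the shift $W^a\to W^{a-1}$ times $\zeta\in\C^*$. Indeed the shift multiplies $f$ by $\zeta^{-1}$, and the second factor multiplies it by $\zeta$.

Let $A$ be the smallest torus of $G_{w'+\ell w}$ whose Lie algebra contains $y$. Up to sign, $f$ is a Hamiltonian for $y$, so its critical locus $F$ is $X^A$. At a fixed point $V$ splits into eigenspaces of $y$, and by stability only the eigenvalues which occur in the framing appear. Thus
\[
F=\M(w')\times\M(w)^\ell,\qquad Z_F=Z(w')\times Z(w)^\ell.
\]
The second equality holds because $x\mapsto x^{\min}$ commutes with direct sums. We twist these identifications by $\zeta^a\in\C^*$ on the $a$-th copy of $\M(w)$. Then $\sigma$ acts on $\M(w)^\ell$, and on its tautological bundles, by the plain permutation of Section \ref{powers}. It acts on $\M(w')$ through $\zeta\in\C^*$.

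The \emph{moving part} of a bundle on $F$ is the sum of its nontrivial weight spaces for $A$. On the moving part of $M$ the quadratic form $Q(m)=\pm\frac12\omega(ym,m)$ is nondegenerate and $\Gamma$-invariant. Here $y$ acts through both $V$ and the framing, and the sign is chosen so that $Q$ agrees with $f$ on $\mu^{-1}(0)$. It follows that $f$ vanishes on $F$, and that its Hessian is the nondegenerate form induced by $Q$ on the moving part $N$ of $\g^\perp/\g$.

In the rest of this paragraph all bundles are replaced by their moving parts. Choose an invariant isotropic subbundle $\g^\vee$ dual to $\g$, so that $M$ is the orthogonal sum of $N$ and $\g\oplus\g^\vee$. Define Thom classes $\tau^\pm$ for $N^\pm$ by
\begin{equation}
\label{orientation}
\tau^-\cdot\tau^-(\g)=\tau^-(M_\Omega),\qquad\tau^+\cdot\tau^+(\g^\vee)=\tau^+(M_{\bar\Omega}),
\end{equation}
where $\g$ and $\g^\vee$ are regarded as subbundles of $\g\oplus\g^\vee$. By Lemma \ref{thom}(2) they form an orientation. Theorem \ref{restriction} now gives a homomorphism
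\[
\rho\colon\K(w'+\ell w)\to K^\Gamma\big(Z(w')\times Z(w)^\ell\big).
\]

\subsection{The images of the Hecke classes}

\begin{lemma}
\label{heckerho}
Let $\PP$ be a Hecke correspondence or its transpose, and let $\mathcal H$ be $\mathcal H^+$ or $\mathcal H^-$ accordingly. For any equivariant class $E$ on $\PP$,
\[
\rho\big(E\,\sdet(\mathcal H)^{-1}\big)=E|_{\PP^A}\,\sdet(\mathcal H^A)^{-1},
\]
where $\mathcal H^A$ is the invariant part of $\mathcal H$ on $\PP^A$.
\end{lemma}
\begin{proof}
Use subscripts $1,2$ for the two factors of $X\times X$. Since $\PP$ is Lagrangian and $A$-stable, the normal bundle $N_\PP$ of $\PP^A$ in $\PP$ is isotropic of half the rank in $N_1\oplus N_2$, for the form $Q_1-Q_2$. It is therefore complementary to the negative part $N_1^-\oplus N_2^+$. So $S\times U$ meets $\PP$ transversally, in $\PP^A$. The class of $\PP$ is the Thom class of its normal bundle. Its restriction to $S\times U$ is the class of $\PP^A$ in $F\times F$ times $\tau^-(N_\PP)$. Hence
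\[
\rho(E)=\kappa\,E|_{\PP^A},\qquad\text{where}\quad\tau^-(N_\PP)=\kappa\cdot(\tau^-\boxtimes\tau^+).
\]

We must show that $\kappa$ is $\sdet$ of the moving part of $\mathcal H$. From now on all bundles are replaced by their moving parts. In $M_1\oplus M_2$ we have the isotropic subbundles $\Lambda$ and $\tilde\Lambda$ of \ref{hecke}, and also $\Pi=M_{1,\Omega}\oplus M_{2,\bar\Omega}$. Lemma \ref{tangent} and \eqref{orientation} give
\begin{align*}
\tau^-(\tilde\Lambda)&=\tau^-(N_\PP)\,\tau^-(\g_1)\,\tau^+(\g_2),\\
\tau^-(\Pi)&=(\tau^-\boxtimes\tau^+)\,\tau^-(\g_1)\,\tau^+(\g_2^\vee).
\end{align*}
Also $\tilde\Lambda/\tilde\Lambda\cap\Lambda=(\g_1\oplus\g_2)/\mathfrak p$. The intersection $\Lambda\cap\Pi$ is $\mathcal N_{\bar\Omega}$ for the sign $+$, and $\mathcal N_\Omega$ for the sign $-$. Apply Lemma \ref{thom}(1) to the pairs $(\tilde\Lambda,\Lambda)$, $(\Lambda,\Pi)$ and $(\g_2,\g_2^\vee)$. We obtain
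\[
\kappa=\sdet\big(\g_1-\mathfrak p+\Lambda/(\Lambda\cap\Pi)\big).
\]
For the sign $+$ we have $\g_1-\mathfrak p=-\Hom(\Q,V_k)$ and $\Lambda/(\Lambda\cap\Pi)=M'+\mathcal N_\Omega$. For the sign $-$ we have $\g_1-\mathfrak p=\Hom(V_k',\Q)$ and $\Lambda/(\Lambda\cap\Pi)=M'+\mathcal N_{\bar\Omega}$. In both cases $\kappa=\sdet(\mathcal H+M')$. Finally $\sdet M'=1$, because $Q$ makes $M'_\Omega$ and $M'_{\bar\Omega}$ dual as $\Gamma$-bundles.
\end{proof}

For $p\in R_n$, and polynomials $\pi',\pi''$ of degrees $n',n''$ with $n'+\ell n''=n$, we can expand
\begin{equation}
\label{sweedler}
p\big(\pi'(z)\,\pi''(z^\ell)\big)=\sum p'(\pi')\,p''(\pi''),\qquad p'\in R_{n'},\quad p''\in R_{n''}.
\end{equation}
A sum over $p',p''$ will always include the sum over all such pairs $(n',n'')$. By Proposition \ref{tate} there is a ring homomorphism
\[
\Theta\colon\K(w')\otimes\K^*(w)\to\mathbf e\,\C\otimes K^\Gamma(Z_F),\qquad\alpha\otimes\beta\mapsto\alpha\boxtimes P(\beta).
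\]

\begin{prop}
\label{coproduct}
We have
\begin{align*}
\mathbf e\rho\big(x_k^\pm(p)\big)&=\sum\Theta\big(x_k^\pm(p')\otimes x_k^\pm(p'')\big),\\
\mathbf e\rho\big(\lambda_z(V_k)1_v\big)&=\sum_{v'+\ell v''=v}\Theta\big(\lambda_z(V_k)1_{v'}\otimes\lambda_{z^\ell}(V_k)1_{v''}\big).
\end{align*}
\end{prop}
\begin{proof}
An embedding of one stable point in another is unique, so at a fixed point it commutes with $A$. Hence $\PP^A$ is a disjoint union of products of $\ell+1$ Hecke correspondences. On such a product, each of $V_k$, $\Q$ and $\mathcal H^A$ is the sum of the corresponding bundles on the factors. The idempotent $\mathbf e$ kills the contribution of the products which are moved by $\sigma$. In the remaining ones the last $\ell$ factors are equal. On these, \eqref{wedge} computes $\lambda_z\Q$ and $\lambda_zV_k$, and its top coefficient computes $\sdet\mathcal H^A$. Now apply Lemma \ref{heckerho}, with $n=0$ for the second formula.
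\end{proof}

\subsection{The Frobenius map}
For $p\in R_n$ define $p^{[\ell]}\in R_{n/\ell}$ by $p^{[\ell]}(\pi)=p(\pi(z^\ell))$. A symbol which involves $n/\ell$ or $v/\ell$ is zero if the quotient is not integral.

\begin{theorem}
\label{frobenius}
For every quiver, every $w$, and every root of unity $\zeta$ of order $\ell\geq2$, the map $Fr=P^{-1}\circ\mathbf e\rho$ is an $R(T)$-linear ring homomorphism
\[
Fr\colon\K(\ell w)\to\K^*(w)^{(\ell)}.
\]
It satisfies
\[
\hbar\mapsto\zeta,\qquad1_v\mapsto1_{v/\ell},\qquad\lambda_z(V_k)\mapsto\lambda_{z^\ell}(V_k),\qquad\lambda_z(W_k)\mapsto\lambda_{z^\ell}(W_k).
\]
At each vertex $k$ without a loop we have $Fr(x_k^\pm(p))=x_k^\pm(p^{[\ell]})$, and in particular
\[
Fr\big(x_{k,r}^{\pm(n)}\big)=x_{k,r}^{\pm(n/\ell)}.
\]
\end{theorem}
\begin{proof}
Take $w'=0$. By Theorem \ref{restriction} and Proposition \ref{tate}, $Fr$ is defined and is a homomorphism. The character $\hbar$ takes the value $\zeta$ on the component of $\sigma$. The formula for $W_k$ is \eqref{wedge}, and the others are Proposition \ref{coproduct}.
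\end{proof}

\begin{remark}
Complex coefficients are needed only for Proposition \ref{tate}. The formulas are integral. So $Fr$ maps the $R(\G_{\ell w})$-algebra generated by the Hecke and tautological classes onto the corresponding $\Z[\zeta]$-subalgebra of the target.
\end{remark}

\begin{remark}
\label{whyZ}
Theorem \ref{restriction} applies equally to the full fiber product over the affine quiver variety. Outside Dynkin type, however, its fixed locus is in general larger than a product of $\ell$ fiber products, since unframed simple summands can pass from one factor to another. This is the reason for our definition of $Z(w)$.
\end{remark}

\section{A tensor product theorem}

\subsection{Highest weight modules}
Let $\kk$ be an algebraically closed field. A \emph{Drinfeld polynomial} of degree $w$ is a family $\pi=(\pi_k)_{k\in I}$ in $\kk[z]$, with $\pi_k(0)=1$ and $\deg\pi_k=w_k$. Together with $t\in T(\kk)$ and $\xi\in\kk^*$ it defines a homomorphism $R(\G_w)\to\kk$, under which $\lambda_z(W_k)\mapsto\pi_k$ and $\hbar\mapsto\xi$. Write $\K_\kk$ for the corresponding specialization of $K_{\alg}^{\G_w}(Z(w))$.

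\begin{definition}
Let $L(\pi,t,\xi)$ be the quotient of $\K_\kk1_0$ by the submodule of all $m$ with $1_0\K_\kk m=0$.
\end{definition}

Since $1_0\K_\kk1_0=\kk$, this is the unique simple $\K_\kk$-module on which $1_0$ is nonzero. It is graded by the spaces $L_v=1_vL$, and $L_0$ is spanned by the vector $1_0$. For a Dynkin quiver and $\kk=\C$, these modules give the simple finite-dimensional modules of the quantum loop algebra \cite[\S14]{N01}.

Until \ref{loopsection} we assume that the quiver has no loops. The following argument is Nakajima's \cite[\S12]{N01}. We repeat it because our torus is larger.

\begin{lemma}
\label{generation}
As a left module, $\K_\kk1_0$ is generated from $1_0$ by the $x_k^-(p)$. As a right module, $1_0\K_\kk$ is generated from $1_0$ by the $x_k^+(p)$.
\end{lemma}
\begin{proof}
Let $\tilde W_k$ be the sum of $W_k$ and of the spaces $V_{\mathrm{out}(h)}$, over the arrows $h\in\Omega\cup\bar\Omega$ which end at $k$. Let $\varepsilon_k(x)$ be the dimension of the cokernel of $\tilde W_k\to V_k$. If $v\neq0$, then by nilpotency the closed sets $\{\varepsilon_k\geq1\}$ cover $\LL(v,w)$. So their $K$-groups span that of $\LL(v,w)$.

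For $p\in R_n$ and a class $m$ on $\LL(v-n\alpha_k,w)$, the class $x_k^-(p)m$ is supported on $\{\varepsilon_k\geq n\}$. Over the open set $\{\varepsilon_k\leq n\}$, the Hecke correspondence embeds in $\M(v,w)$ with image $\{\varepsilon_k=n\}$. This part of the correspondence is a Grassmann bundle over the open set $\{\varepsilon_k=0\}$ of $\M(v-n\alpha_k,w)$. Indeed, by stability, choosing $x$ amounts to choosing $\Q$ in the middle cohomology of $V'_k\to\tilde W_k\to V'_k$.

The $K$-group of a Grassmann bundle is spanned by pull-backs times polynomials in the $\Lambda^a\Q$, and restriction to an open set is surjective in $K_{\alg}$. So the classes $x_k^-(p)m$ restrict to a spanning set on the stratum $\{\varepsilon_k=n\}$ of $\LL(v,w)$. Descending induction on $n$, and then induction on $v$, prove the first statement. We used only that $\sdet\mathcal H^-$ is invertible, so the second follows by transposition.
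\end{proof}

Let $\F^\pm$ be the tensor algebra over $\kk$ of $\bigoplus_{k\in I,\,n>0}\kk\otimes R_n$. We write its generators as $x_k^\pm(p)$ and give them degree $n\alpha_k$. For $p\in R_0$ put $x_k^\pm(p)=p$. Let $\F$ be the free product of $\F^+$ and $\F^-$. We consider $\mathbb N^I$-graded $\F$-modules $L$, on which $\F^-$ raises and $\F^+$ lowers degrees, with $L_0=\kk1_0$. By Lemma \ref{generation}, each $L(\pi,t,\xi)$ is such a module, and it satisfies:
\begin{enumerate}
\item[(G)] $L=\F^-1_0$;
\item[(C)] every vector killed by $\F^+_{>0}$ is a multiple of $1_0$.
\end{enumerate}
For $a\in\F$, let $\varphi(a)$ be the coefficient of $1_0$ in $a1_0$. A module satisfying (G) and (C) is isomorphic to $\F/\{a:\varphi(\F a)=0\}$. So it is determined by the functional $\varphi$.

\subsection{The Frobenius kernel}
Using \eqref{sweedler}, define a homomorphism
\[
\Delta_\ell\colon\F\to\F\otimes\F,\qquad x_k^\pm(p)\mapsto\sum x_k^\pm(p')\otimes x_k^\pm(p'').
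\]
It makes the tensor product of two graded modules into a module $L'\otimes L^{[\ell]}$, in which the degrees of the second factor are multiplied by $\ell$.

The same formula with $\ell=1$ makes $\F^\pm$ a bialgebra, and $\Delta_\ell$ is a right coaction of this bialgebra on $\F^\pm$. Projecting the first factor to degree zero gives a surjective homomorphism
\[
fr\colon\F^\pm\to\F^\pm,\qquad x_k^\pm(p)\mapsto x_k^\pm(p^{[\ell]}).
\]
Let $\uu^\pm=\{a\in\F^\pm:\Delta_\ell(a)=a\otimes1\}$. The next lemma is a case of \cite[Theorem 4.7]{MM}. It takes the place of the higher Serre relations used in algebraic proofs.

\begin{lemma}
\label{kernel}
The kernel of $fr$ on $\F^\pm$ is equal to $\uu^\pm_{>0}\F^\pm$, and also to $\F^\pm\uu^\pm_{>0}$.
\end{lemma}
\begin{proof}
We drop the signs. Choose a graded linear retraction $r\colon\F\to\uu$, and a homogeneous linear section $s$ of $fr$. The map $\theta=(r\otimes1)\Delta_\ell\colon\F\to\uu\otimes\F$ is a map of comodules. An element of lowest degree in its kernel would lie in $\uu$, on which $\theta$ is injective. So $\theta$ is injective.

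For homogeneous $b\in\uu$ and $a\in\F$, the element $\theta(b\,s(a))$ is $b\otimes a$ plus terms whose second factor has lower degree. Hence $b\otimes a\mapsto\theta(b\,s(a))$ is bijective, and therefore so is $b\otimes a\mapsto b\,s(a)$. Since $fr$ kills $\uu_{>0}$, its kernel is $\uu_{>0}\,s(\F)$. The same argument applies to the products $s(a)\,b$.
\end{proof}

\subsection{Factorization of simple modules}
Let $\zeta\in\kk$ be a root of the $\ell$-th cyclotomic polynomial. Call a Drinfeld polynomial $\pi'$ \emph{restricted} if no $\pi'_k$ is divisible by $1-az^\ell$ with $a\in\kk^*$. Every Drinfeld polynomial has the form $\pi'(z)\pi(z^\ell)$ with $\pi'$ restricted.

\begin{theorem}
\label{steinberg}
Suppose that the quiver has no loops and that $\pi'$ is restricted. Then for every $\pi$ and every $t\in T(\kk)$ there is an isomorphism of graded $\F$-modules
\[
L\big(\pi'(z)\pi(z^\ell),t,\zeta\big)\cong L(\pi',t,\zeta)\otimes L(\pi,t^\ell,1)^{[\ell]}.
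\]
\end{theorem}
\begin{proof}
Write $L'\otimes L^{[\ell]}$ for the right side. We show that it has the same functional $\varphi$ as the left side, and that it satisfies (G) and (C).

\emph{The functionals.} Let $a$ be a word in the $x_k^\pm(p)$, with each $p$ integral. Apply the homomorphism $\mathbf e\rho$ to $1_0a1_0\in R(\G_{w'+\ell w})$. By Proposition \ref{coproduct} the result is
\[
\Theta\big((1_0\otimes1_0)\,\Delta_\ell(a)\,(1_0\otimes1_0)\big).
\]
On the other hand, on the point $\M(0,w'+\ell w)$ the map $\mathbf e\rho$ only restricts characters to the component of $\sigma$. By \eqref{wedge} it replaces $\lambda_z$ of the framing by $\lambda_z(W_k')\lambda_{z^\ell}(W_k)$, and $\hbar$ by the complex root of unity $\zeta_\C$ used in Section 5. Both expressions lie in the subring $\Z[\zeta_\C]\otimes R(G_{w'}\times G_w\times T)$. So their equality can be specialized along $\Z[\zeta_\C]\to\kk$, $\zeta_\C\mapsto\zeta$, and at $(\pi',\pi,t)$. This is the equality of the two functionals at $a$.

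\emph{A computation at one vertex.} We claim that for $n>0$ and $p\in\kk\otimes R_n$ there is a $p_1\in\kk\otimes R_n$ with $p_1^{[\ell]}=0$ such that, as operators on $L'$,
\begin{equation}
\label{rankone}
x_k^-(p)1_0=x_k^-(p_1)1_0,\qquad1_0\,x_k^+(p)=1_0\,x_k^+(p_1).
\end{equation}
The Hecke correspondence between the degrees $0$ and $n\alpha_k$ is the Grassmannian of $n$-planes $\Q\subset\hbar\otimes W'_k$. So these operators depend only on the image of $p$ in the specialized $K$-ring of the Grassmannian, which is a finite-dimensional $\kk$-algebra. Let $\mathfrak a$ be the kernel of the map from $\kk\otimes R_n$ to this algebra. In the algebra, $\lambda_z\Q$ divides $\pi_k'(\zeta z)$. Hence every zero of $\mathfrak a$ is a divisor of $\pi'_k(\zeta z)$ of degree $n$. As $\pi'$ is restricted, no such divisor is a polynomial in $z^\ell$. By the Nullstellensatz, $\mathfrak a$ and $\{p:p^{[\ell]}=0\}$ together generate the unit ideal. This proves the claim.

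\emph{The action of $\uu^\pm$ on $L'$.} By (G), \eqref{rankone} and Lemma \ref{kernel}, we have
\begin{equation}
\label{cyclic}
L'_{>0}=\ker(fr)\,1_0=\uu^-_{>0}L'.
\end{equation}
Let $D\subset L'$ be the graded subspace killed by $\uu^+_{>0}$. By Lemma \ref{kernel} it is the subspace killed by the two-sided ideal $\ker(fr)$ of $\F^+$, so it is stable under $\F^+$. Suppose that $0\neq m\in D_v$, with $v\neq0$ minimal. By (C), some generator $x_k^+(p)$ does not kill $m$. By minimality $x_k^+(p)m$ has degree zero. Then \eqref{rankone} gives $x_k^+(p)m=x_k^+(p_1)m=0$, a contradiction. So $D=\kk1_0$.

\emph{Properties} (C) \emph{and} (G). The algebras $\uu^\pm$ act on $L'\otimes L^{[\ell]}$ through the first factor only. So a vector killed by $\F^+_{>0}$ has the form $1_0\otimes m$. For $a\in\F^+$ we have $a(1_0\otimes m)=1_0\otimes fr(a)m$. Since $fr$ is surjective, (C) for $L$ shows that $m\in\kk1_0$. This proves (C).

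By \eqref{cyclic}, the quotient of $L'\otimes L^{[\ell]}$ by the image of $\uu^-_{>0}$ is $L$, with $\F^-$ acting through $fr$. By (G) for $L$ it follows that
\[
L'\otimes L^{[\ell]}=\F^-(1_0\otimes1_0)+\uu^-_{>0}\big(L'\otimes L^{[\ell]}\big).
\]
Induction on the degree gives (G).
\end{proof}

\begin{remark}
In characteristic $p$ the element $1$ is a root of the $p$-th cyclotomic polynomial. So the theorem applies again to the second factor, with $\ell=p$, and iteration gives a factorization of the same shape as Steinberg's.

For the quiver with one vertex and no arrows, $1_0x^{+(n)}_{k,0}x^{-(n)}_{k,0}1_0$ is the Poincar\'e polynomial of the Grassmannian, in the variable $\hbar^{-1}$. For this word the equality of the functionals is the $q$-Lucas theorem (compare \cite[34.1.2]{L93}), on which the algebraic construction of the Frobenius map rests.
\end{remark}

\subsection{Quivers with loops}
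\label{loopsection}

\begin{cor}
\label{loops}
Let the quiver be arbitrary, let $\kk=\C$, and suppose that $t_h^\ell\neq1$ for every loop $h$. If $\pi'$ is restricted, then
\[
\dim L\big(\pi'(z)\pi(z^\ell),t,\zeta\big)_v=\sum_{v'+\ell v''=v}\dim L(\pi',t,\zeta)_{v'}\,\dim L(\pi,t^\ell,1)_{v''}.
\]
\end{cor}
\begin{proof}
Each of the three specializations is evaluation at a semisimple element $g$ of a group $\G$, and $\dim L_v$ is the rank of the specialized Euler pairing on $K_{\alg}^{\G}(\LL(v,w))$. Let $D$ be the Zariski closure of the group generated by $g$. The image of $K_{\alg}^\G$ spans $K_{\alg}^D$ over $R(D)$. For a maximal torus this is standard, and the quotient of that torus by $D$ is open in a representation. By the localization theorem \cite[Chapter 5]{CG}, $\dim L_v$ is therefore the rank of the Euler pairing on $\C\otimes K_{\alg}(\LL(v,w)^g)$, taken in $\M(v,w)^g$. The normal bundle twists this pairing by an invertible class, which does not change its rank.

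At a fixed point, $V$ is graded by eigenvalues in $\C^*$. For the first two specializations, coarsen this grading by $a\mapsto a^\ell$. In all three cases the fixed point becomes a representation of the quiver with vertex set $I\times\C^*$ and arrows
\[
(\mathrm{out}(h),b)\to(\mathrm{in}(h),t_h^{-\ell}b),\qquad h\in\Omega,\quad b\in\C^*.
\]
Give each arrow above $h$ the parameter $t_h$. Assign a factor $1-az$ of $\pi_k'$ to the vertex $(k,a^\ell)$, and a factor $1-bz$ of $\pi_k$ to the vertex $(k,b)$. Then the three fixed loci, with their nilpotent subvarieties, are the same for the two quivers. The new quiver has no loops, and by stability only a finite part of it is involved for a given $v$. The formula now follows from Theorem \ref{steinberg} for that part.
\end{proof}

For the quiver with one vertex and one loop, this applies to the moduli spaces of framed sheaves on the plane. The condition on the two torus weights is that $q_1q_2=\zeta$ and $q_1^\ell\neq1$.

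\section{Relation to BLN-algebras}

Suppose now that the quiver is of type ADE, and take $T=1$. Let $\Uda$ be the modified quantum affine algebra at level zero, in its integral form over $\mathcal A=\Z[q^{\pm1}]$. We identify $w$ with the weight $\sum w_k\varpi_k$, and $v$ with $\sum v_k\alpha_k$. Since the quiver is a tree, Nakajima's action of $\C^*$ differs from ours, with $\hbar=q^2$, only by a central cocharacter of $G_w$. His homomorphism \cite[Theorems 9.4.1 and 12.2.1]{N01} thus takes the form
\[
\Phi_w\colon\Uda\to\big(\mathcal A\otimes_{\Z[\hbar^{\pm1}]}K_{\alg}^{\G_w}(Z(w))\big)/\text{torsion}.
\]
It sends $1_{w-v}$ to $1_v$ and all other weight idempotents to zero. It factors through one of the BLN-algebras of \cite[\S6]{McG}.

Choose $\epsilon\in\C$ with $\epsilon^2=\zeta$, and let $\Uda_\epsilon$ be the specialization at $q=\epsilon$. We impose the conditions on $\ell$ of \cite[35.1.2]{L93}. We then have Lusztig's map $Fr_L\colon\Uda_\epsilon\to\Uda^*_\epsilon$ onto the quasiclassical algebra. We also have McGerty's splitting $c$, a homomorphism with $c(e_k^{(n)}1_\nu)=E_k^{(\ell n)}1_\nu$ and $c(f_k^{(n)}1_\nu)=F_k^{(\ell n)}1_\nu$ \cite[\S3]{McG}.

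As $\Phi_{\ell w}$ is defined only modulo torsion, we take the corresponding quotient on the classical side. Let $\mathcal B(w)$ be the complex span of $Fr(K_{\alg}^{\G_{\ell w}}(Z(\ell w)))$, modulo the span of the images of the torsion classes.

\begin{theorem}
\label{comparison}
There is a unique homomorphism $\Phi_w^*\colon\Uda_\epsilon^*\to\mathcal B(w)$ such that
\[
Fr\circ\Phi_{\ell w}=\Phi_w^*\circ Fr_L.
\]
The algebra $\mathcal B(w)$ acts on $\C\otimes K^{G_w}(\LL(w))$. The map $Fr$ induces a surjection onto the pull-back of this module by $Fr_L$, from the extremal weight module of weight $\ell w$ specialized at $\epsilon$.
\end{theorem}
\begin{proof}
Put $\Psi=Fr\circ\Phi_{\ell w}$. By Theorem \ref{frobenius}, $\Psi(1_\nu)=0$ unless $\nu-\ell w$ lies in $\ell$ times the root lattice. Every simple root, including the affine one, is a primitive vector of that lattice. So $\Psi$ kills $E_k^{(n)}1_\nu$ and $F_k^{(n)}1_\nu$ unless $\ell$ divides both $\nu$ and $n$. Hence the homomorphisms $\Psi$ and $\Psi\circ c\circ Fr_L$ agree on generators, and we may take $\Phi_w^*=\Psi\circ c$. It is unique because $Fr_L$ is surjective.

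By \cite[Theorem 7.3.5]{N01}, the equivariant algebraic and topological $K$-groups of $\LL(v,w)$ coincide, and they are free over the representation ring. Lemma \ref{generation}, whose proof applies before specialization, and Theorem \ref{frobenius} then show that $Fr(\K(\ell w)1_0)$ spans $\C\otimes\K^*(w)1_0$. Torsion classes annihilate the free module $\K(\ell w)1_0$, so their images annihilate $\C\otimes\K^*(w)1_0$. Thus $\mathcal B(w)$ acts on it. Finally, $\mathcal A\otimes\K(\ell w)1_0$ is the extremal weight module, by \cite{N04}.
\end{proof}

\begin{thebibliography}{McG2}

\bibitem[At]{At} M. F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. Oxford 17 (1966).

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Quantum affine algebras at roots of unity}, Represent. Theory 1 (1997).

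\bibitem[FHT]{FHT} D. Freed, M. Hopkins and C. Teleman, \emph{Twisted equivariant $K$-theory with complex coefficients}, J. Topol. 1 (2008).

\bibitem[FrM]{FrM} E. Frenkel and E. Mukhin, \emph{The $q$-characters at roots of unity}, Adv. Math. 171 (2002).

\bibitem[JM]{JM} D. Jakeli\'c and A. Moura, \emph{Finite-dimensional representations of hyper loop algebras}, Pacific J. Math. 233 (2007).

\bibitem[L93]{L93} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[McG]{McG} K. McGerty, \emph{Generalized $q$-Schur algebras and quantum Frobenius}, arXiv:math/0511697.

\bibitem[McG2]{McG2} K. McGerty, \emph{Hall algebras and the quantum Frobenius}, arXiv:math/0601150.

\bibitem[MM]{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

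\bibitem[N98]{N98} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998).

\bibitem[N01]{N01} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001).

\bibitem[N04]{N04} H. Nakajima, \emph{Extremal weight modules of quantum affine algebras}, arXiv:math/0204183.

\bibitem[OT]{OT} J. Oh and R. P. Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. 172 (2023).

\bibitem[Te]{Te} C. Teleman, \emph{Matrix factorisation of Morse--Bott functions}, Duke Math. J. 169 (2020).

\bibitem[TV]{TV} D. Treumann and A. Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016).

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Quantum loop groups and critical convolution algebras}, arXiv:2302.01418.

\bibitem[YZ]{YZ} Y. Yang and G. Zhao, \emph{Frobenii on shuffle algebras in positive characteristic}, arXiv:2612.36308.

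\end{thebibliography}

\end{document}
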